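\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Display Sets of Normal and Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is $\Pi^P_2$-complete to decide whether two phylogenetic networks display the same phylogenetic trees. D\"ocker, Linz, and Semple gave a polynomial-time algorithm for the case in which one network is normal and the other is tree-child. We show that the second network needs no restriction at all: a normal network can be compared with an arbitrary binary network in cubic time. It follows that one can decide in polynomial time whether a given network displays the same trees as some normal network and, if so, construct that normal network. We also show that the comparison cannot be reduced to small subtrees, as the two networks may agree on every proper subset of the leaves and still have different display sets.
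\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic network describes a history that includes hybridisation or lateral gene transfer. Individual genes are usually taken to follow trees inside the network, so the set of these trees, the display set, is a natural measure of what the network says about the data. This set is hard to work with. It can be exponentially large, and testing whether it contains a given tree, the problem {\sc Tree-Containment}, is NP-complete~\cite{kan08}. Much effort has therefore gone into classes of networks for which such questions are tractable~\cite{bor16a, gun17, ier10}. Among these, the normal networks of Willson~\cite{wil10} stand out, because no two of them have the same display set~\cite{wil11}.

The problem of deciding whether two networks have the same display set was raised by Gunawan, DasGupta, and Zhang~\cite{gun17} for reticulation-visible networks. D\"ocker, Linz, and Semple proved that it is $\Pi^P_2$-complete in general~\cite{doe19}, and that it takes quadratic time when one network is normal and the other is tree-child~\cite{doe21}. In this paper, we show that the normality of one network is enough by itself to make the problem tractable. We first give the definitions needed to state this precisely.

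A {\em phylogenetic network on $X$} is an acyclic directed graph without parallel arcs in which
\begin{enumerate}[(i)]
\item exactly one vertex, the {\em root}, has in-degree zero, and it has out-degree two;
\item the vertices of out-degree zero, the {\em leaves}, are the elements of $X$, and they have in-degree one; and
\item each remaining vertex is a {\em tree vertex}, with one parent and two children, or a {\em reticulation}, with two parents and one child.
\end{enumerate}
A single vertex counts as a network when $|X|=1$. A network without reticulations is a {\em phylogenetic $X$-tree}. A network is {\em tree-child} if each non-leaf vertex has a child that is not a reticulation. An arc $(u,v)$ is a {\em shortcut} if some other directed path leads from $u$ to $v$, and a tree-child network without shortcuts is {\em normal}. A network $\cN$ {\em displays} a phylogenetic tree on a subset of $X$ if it contains a subdivision of that tree. The {\em display set} $T(\cN)$ consists of the phylogenetic $X$-trees that $\cN$ displays. Our subject is the following problem.

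\noindent {\sc Display-Set-Equivalence} \\
\noindent {\bf Input.} Phylogenetic networks $\cN$ and $\cN'$ on $X$. \\
\noindent {\bf Question.} Does $T(\cN)$ equal $T(\cN')$?

\begin{theorem}
Let $\cN$ be a normal network on $X$, and let $\cN'$ be an arbitrary phylogenetic network on $X$ with $m$ arcs. Then it can be decided in time $O(m^3)$ whether $T(\cN)=T(\cN')$.
\label{main}
\end{theorem}

The two closely related questions are both hard. Deciding whether $T(\cN)\subseteq T(\cN')$ is NP-hard even if $\cN$ is a tree~\cite{kan08}, and deciding whether $T(\cN)$ and $T(\cN')$ intersect is NP-complete even if both networks are normal~\cite{doe19}. Note also that $\cN'$ may be much larger than $\cN$, since its size is not bounded in terms of $|X|$.

Theorem~\ref{main} lets us recognise the networks that are normal as far as their trees are concerned.

\begin{theorem}
There is a polynomial-time algorithm that, given an arbitrary phylogenetic network $\cN'$, decides whether $T(\cN')=T(\cN)$ for some normal network $\cN$ and, if so, constructs $\cN$. This normal network is unique up to isomorphism, and no network with the same display set has fewer reticulations.
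\label{recognise}
\end{theorem}

Hence, if a network has the display set of a normal network, then we can in polynomial time compare it with any other network, solve {\sc Tree-Containment} in it, and count its trees. Bordewich, Linz, and Semple~\cite{bor24} solved the analogous recognition problem for a set of trees that is listed explicitly, whereas here the set is represented by a network and may be exponentially large. Francis, Huson, and Steel~\cite{fra21} associate a normal network with every network, but their construction need not preserve the display set.

Linz and Semple~\cite{lin20} showed that two normal networks can be told apart by the trees they display on at most four leaves. One might hope to prove Theorem~\ref{main} by a similar comparison of small subtrees. This is impossible.

\begin{theorem}
For every set $X$ with $|X|\ge 3$, there are a normal network $\cN$ and a phylogenetic network $\cN'$ on $X$ that display the same trees on each proper subset of $X$, but for which $T(\cN')$ is $T(\cN)$ with exactly one tree removed.
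\label{nonlocal}
\end{theorem}

We add some remarks. Like the algorithm in~\cite{doe21}, ours repeatedly finds a cherry or a reticulated cherry of $\cN$ and simplifies both networks near it. In~\cite{doe21}, the tree-child property confines $\cN'$ to a short list of local shapes. An arbitrary network has no such list, so we work with separators and disjoint paths instead. When $\cN'$ is tree-child, the algorithm of~\cite{doe21} remains faster than ours. We do not settle whether `normal' can be weakened to `tree-child' in Theorem~\ref{main}. Finally, Theorem~\ref{nonlocal} complements the examples of Huber, van Iersel, Moulton, and Wu~\cite{hub15}, in which non-isomorphic networks agree both on their proper subnetworks and on their displayed trees.

Section~\ref{prelim} fixes notation and ends with an outline of the algorithm. Section~\ref{structure} derives the structure that equality of the display sets forces on the unrestricted network, and Section~\ref{recur} turns this structure into three reductions. Theorem~\ref{main} is proved in Section~\ref{algorithm}, and Theorems~\ref{recognise} and~\ref{nonlocal} in Section~\ref{last}.

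\section{Preliminaries}
\label{prelim}

All paths are directed. Arcs point down from parents to children, but we often traverse a path upwards. The set of leaves reachable from a vertex $v$ is denoted by $C_v$.

\noindent {\bf Loose networks.} It is convenient to work in a slightly larger class. A {\em loose network on $X$} is an acyclic directed graph, possibly with parallel arcs, in which every vertex is incident with at most three arcs, the unique vertex $\rho$ of in-degree zero has out-degree one, and the vertices of out-degree zero are the elements of $X$ and have in-degree one. We regard a phylogenetic network as a loose network by adding $\rho$ above its root, which then becomes a tree vertex. A vertex {\em dominates} a leaf $x$ if it lies on every path from $\rho$ to $x$.

\noindent {\bf Switchings and lineages.} A {\em switching} $\sigma$ of a loose network $G$ selects one incoming arc at each vertex other than $\rho$. The {\em lineage} of a leaf is the path of selected arcs from that leaf up to $\rho$. Two lineages {\em meet} at the lowest vertex that they share. Let $\sigma(v)$ be the set of leaves whose lineages contain $v$. The non-empty sets $\sigma(v)$ are the {\em clusters} of a phylogenetic $X$-tree $\cT_\sigma$. We write $T(G)$ for the set of all trees $\cT_\sigma$, which agrees with the earlier definition for phylogenetic networks.

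The {\em sibling} of a cluster $Y\neq X$ is the cluster $Y'$ such that $Y\cup Y'$ is the smallest cluster properly containing $Y$, and $Y\cap Y'=\emptyset$. A tree, or a switching that yields it, {\em has} $x_1x_2|x_3$ if some cluster contains $x_1$ and $x_2$ but not $x_3$.

To {\em impose} a path on a switching is to change the switching so that it selects all arcs of the path. Afterwards, each lineage is as before until it first reaches the path, and it then follows the path to its top. If several paths are imposed and they disagree at a vertex, the one listed first takes precedence.

Let $x$ and $y$ be distinct leaves in $C_u$. We denote by $d_u(x,y)$ the lowest vertex that lies on every path from $u$ to $x$ and on every path from $u$ to $y$. We abbreviate $d_\rho(x,y)$ to $d(x,y)$.

\begin{lemma}
Let $x$ and $y$ be distinct leaves of a loose network.
\begin{enumerate}[{\rm (i)}]
\item If $x,y\in C_u$, then the lineages of $x$ and $y$ meet at $d_u(x,y)$ under some switching.
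\item If these lineages meet at $v$ under some switching, and $\ell\in C_v$, then they meet at $v$ under a switching $\sigma$ with $\ell\in\sigma(v)$.
\end{enumerate}
\label{menger}
\end{lemma}

\begin{proof}
No other vertex separates $d_u(x,y)$ from $\{x,y\}$. By Menger's theorem, there are paths from $d_u(x,y)$ to $x$ and to $y$ that share only their top vertex, and imposing them gives (i). For (ii), impose the two lineages and then a path from $\ell$ up to $v$.
\end{proof}

\noindent {\bf Normal networks.} A {\em tree-path} for a vertex $u$ is a path from $u$ to a leaf $\ell$ on which no vertex, except possibly $u$, is a reticulation. We call $\ell$ a {\em tree-path leaf} of $u$. In a tree-child network, every vertex has a tree-path. Note that $\ell\in s(u)$ for every switching $s$, and that
\begin{equation}
\mbox{each ancestor of $\ell$ lies on the tree-path or is an ancestor of $u$.}
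\label{ancestor}
\end{equation}
The facts in the next lemma are essentially standard (compare~\cite{ier10, wil10}). We prove them in the form that we need.

\begin{lemma}
Let $s$ be a switching of a normal network.
\begin{enumerate}[{\rm (i)}]
\item Let $v$ be a tree vertex or a leaf, with tree-path leaf $c$. If a cluster of $\cT_s$ contains $s(v)$, then its sibling is not a subset of $C_v$. In particular, $s(v)$ is the largest cluster that contains $c$ and is a subset of $C_v$.
\item Let $r$ be a reticulation with parents $v$ and $v'$, and let $v_1$ be the other child of $v$. Let $c$, $y$, and $o$ be tree-path leaves of $v$, $r$, and $v'$, respectively. Then $o\notin C_v$ and $y\notin C_{v_1}$. If $s$ selects $(v,r)$, then $s$ has $cy|o$, and $s(v)$ is the smallest cluster containing $c$ and $y$. Otherwise, $s$ has $oy|c$. In particular, $s$ does not have $co|y$.
\end{enumerate}
\label{normal}
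\end{lemma}

\begin{proof}
The sibling in (i) is $s(u')$, where $(u,u')$ is a selected arc, $u$ is above $v$ on the lineage of $c$, and $u'$ is not on this lineage. It contains a tree-path leaf $\ell$ of $u'$. The vertex $v$ is not on the corresponding tree-path. So if $\ell\in C_v$, then $v$ is an ancestor of $u'$ by~(\ref{ancestor}), and $(u,u')$ is a shortcut. This proves (i).

If $o\in C_v$, then, by~(\ref{ancestor}), one of $v$ and $v'$ is an ancestor of the other, and so an arc into $r$ is a shortcut. If $y\in C_{v_1}$, then $v_1$ is an ancestor of $r$, and $(v,r)$ is a shortcut. If $s$ selects $(v,r)$, the lineages of $c$ and $y$ meet at $v$. The remaining claims follow from this and symmetry.
\end{proof}

Two leaves form a {\em cherry} if they have the same parent. Leaves $a$ and $b$ form a {\em reticulated cherry} with {\em reticulation leaf} $b$ if the parent of $b$ is a reticulation and is a child of the parent of $a$. The following is due to Bordewich and Semple~\cite{bor16b}.

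\begin{lemma}
Every tree-child network with at least two leaves has a cherry or a reticulated cherry.
\label{cherries}
\end{lemma}

We call $(a,b,c)$ a {\em double-reticulated cherry} if $a\neq c$, and $\{a,b\}$ and $\{c,b\}$ are both reticulated cherries with reticulation leaf $b$.

\noindent {\bf Deleting a leaf.} For a loose network $G$, let $G\backslash b$ be obtained by deleting every vertex $v$ with $C_v=\{b\}$. Then $T(G\backslash b)$ consists of the trees in $T(G)$ with $b$ deleted. For a normal network $\cN$, we also suppress vertices with one parent and one child. If $b$ is in a cherry, or $(a,b,c)$ is a double-reticulated cherry, then $\cN\backslash b$ is normal, as no vertex is left without a non-reticulation child and no shortcut is created.

For a tree $\cT$ on $X-\{b\}$ and a leaf $x$ of $\cT$, let $\cT^x$ be the tree obtained by replacing $x$ with the cherry $\{x,b\}$. If $(a,b,c)$ is a double-reticulated cherry of $\cN$, then
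\begin{equation}
T(\cN)=\{\cT^a,\ \cT^c : \cT\in T(\cN\backslash b)\}.
\label{product}
\end{equation}

We close this section with an outline of the algorithm. Cherries are easy to remove. Given a reticulated cherry of $\cN$, we first cut both networks so as to turn it into a double-reticulated cherry $(a,b,c)$. Proposition~\ref{cutvertex} shows that the unrestricted network has a suitable place to cut. We then enclose $a$, $b$, and $c$ in a part of the unrestricted network that is entered by at most two arcs, and replace this part with a gadget of constant size on $\{a,c\}$. There is one gadget for each of the two positions of $b$, so the instance splits in two. However, by Proposition~\ref{necessary}, the gadgets can differ only if $\{a,c\}$ is a reticulated cherry of $\cN\backslash b$. In that case we process $\{a,c\}$ next, and the new gadget absorbs the old one. As a result, there are never more than four instances.

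\section{Structural Properties}
\label{structure}

Throughout this section, $\cN$ is a normal network and $G$ is a loose network, both on $X$.

Let $\{a,b\}$ be a reticulated cherry of $\cN$ with reticulation leaf $b$. Let $p_a$ and $p_b$ be the parents of $a$ and $b$, let $q$ be the parent of $p_b$ other than $p_a$, and let $w$ be the child of $q$ other than $p_b$. By Lemma~\ref{normal}(ii), neither $a$ nor $b$ is in $C_w$. For each switching $s$ of $\cN$, the sibling of $\{b\}$ in $\cT_s$ is $\{a\}$ or $s(w)$. Our first proposition finds a vertex of $G$ that behaves exactly like $w$.

\begin{proposition}
Suppose that $T(G)=T(\cN)$ and that $w$ is not a leaf. Let $c$ be a tree-path leaf of $w$, and let $z$ be the highest vertex of $G$ that has in-degree one, dominates $c$, and satisfies $C_z\subseteq C_w$. Then $\sigma(z)=s(w)$ for all switchings $\sigma$ of $G$ and $s$ of $\cN$ with $\cT_\sigma=\cT_s$.
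\label{cutvertex}
\end{proposition}

\begin{proof}
Let $W_\sigma$ be the largest cluster of $\cT_\sigma$ that contains $c$ and is a subset of $C_w$. By Lemma~\ref{normal}(i), $W_\sigma=s(w)$ whenever $\cT_\sigma=\cT_s$. Clearly, $\sigma(z)\subseteq W_\sigma$. It suffices to find a vertex $z_1$ of $G$ such that
\begin{equation}
\mbox{$z_1$ dominates $c$,\quad $C_{z_1}\subseteq C_w$,\quad and\quad $W_\sigma\subseteq\sigma(z_1)$ for all $\sigma$.}
\label{goal}
\end{equation}
Indeed, if $z_1$ has in-degree two, then its only child has in-degree one, since $z_1$ dominates $c$, and this child also satisfies~(\ref{goal}). So we may take $z_1$ to be equal to or below $z$, which gives $W_\sigma\subseteq\sigma(z)$.

Suppose first that neither child of $w$ is a reticulation. Let $c'$ be a tree-path leaf of the child that is not on the tree-path to $c$. Then $W_\sigma$ is always the smallest cluster containing $c$ and $c'$, and Lemma~\ref{menger} shows that $d(c,c')$ satisfies~(\ref{goal}).

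We may therefore assume that $w$ has a reticulation child $r$. Let $w_1$ be the other child of $w$, and let $w'$ be the other parent of $r$. Let $y$ and $o$ be tree-path leaves of $r$ and $w'$, respectively. Then $y\in C_w-C_{w_1}$ and $o\notin C_w$. The leaves $a$, $b$, $c$, $y$, $o$ are distinct, except that possibly $o=a$. By Lemma~\ref{normal}(ii) and the description of the sibling of $\{b\}$, every switching $\sigma$ of $G$ obeys three rules.
\begin{enumerate}[(R1)]
\item $\sigma$ does not have $co|y$.
\item If $\sigma$ has $cy|o$, then $W_\sigma$ is the smallest cluster containing $c$ and $y$. In particular, $\sigma$ has $cy|a$ and $cy|b$.
\item The first members of $\{a,c,y,o\}$ whose lineages join that of $b$ form one of the sets $\{a\}$, $\{c\}$, and $\{c,y\}$.
\end{enumerate}
Most of the work lies in finding a vertex $z_0$ of $G$ such that
\begin{equation}
\mbox{$z_0$ dominates $c$,\quad $o\notin C_{z_0}$,\quad and\quad $y\in\sigma(z_0)$ whenever $\sigma$ has $cy|o$.}
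\label{subgoal}
\end{equation}
If $o\neq a$ and every tree in $T(\cN)$ has $ac|o$, then $d(a,c)$ satisfies~(\ref{subgoal}), by Lemma~\ref{menger} and (R2). So assume otherwise.

In $\cN$, the lineages of $a$, $c$, and $o$ never contain $r$ or $p_b$, so they do not depend on the arcs selected at these two reticulations. Since $T(\cN)\subseteq T(G)$, it follows that $G$ has a switching $\tau$ with the following properties: the sibling of $\{b\}$ is $W_\tau$; $\tau$ has $oy|c$; and, if $o\neq a$, then $\tau$ does not have $ac|o$.

Let $d$ be the vertex at which the $\tau$-lineages of $c$ and $o$ meet. Let $B$ be the $\tau$-lineage of $b$ up to, but excluding, $d$. Let $Q$ be the union of the $\tau$-lineages of $y$ and $o$ up to and including $d$. By the choice of $\tau$, the $\tau$-lineages of $a$, $y$, and $o$ all avoid $B$. A {\em $B$-path} is a path whose top vertex is its only vertex on $B$. Each vertex of $B$ has at most one outgoing arc that is not an arc of $B$. Hence two non-trivial $B$-paths with the same top vertex also share the vertex just below it.

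\begin{sublemma}
Every path from $c$ up to $\rho$ reaches $B$, and does so before it reaches $Q$.
\label{barrier}
\end{sublemma}

\begin{proof}
Otherwise, there is a path from $c$ that avoids $B$ and ends either at $\rho$ or in $Q$, and has no earlier vertex in $Q$. Impose it on $\tau$. Now none of the lineages of $a$, $c$, $y$, and $o$ reaches $B$, while those of $b$, $y$, and $o$ still pass through $d$. Thus $y$ and $o$ are both among the first to join $b$, contradicting (R3).
\end{proof}

\begin{sublemma}
If $P_c$ and $P_o$ are $B$-paths from $c$ and $o$, respectively, then $P_o$ ends strictly above the end of $P_c$.
\label{late}
\end{sublemma}

\begin{proof}
Suppose not. If $P_o$ intersects $P_c$, we may assume that it follows $P_c$ from their first common vertex. Impose both paths on $\tau$. The lineages of $a$ and $y$ can enter $B$ only together with that of $c$ or $o$, so $o$ is among the first to join $b$. By (R3), $o=a$, and $o$ enters $B$ without $c$ or $y$. In particular, the lineage of $y$ avoids $P_o$. As $P_c$ avoids $Q$ by~(\ref{barrier}), the lineage of $y$ stays in $Q$ as far as $d$. But the lineages of $c$ and $o$ meet on $B$, so we have $co|y$, contradicting (R1).
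\end{proof}

\begin{sublemma}
If a switching $\sigma$ has $cy|o$, then the lineages of $c$ and $y$ meet before either reaches $B$.
\label{early}
\end{sublemma}

\begin{proof}
Suppose not. Impose the $\sigma$-lineages of $c$, $y$, and $o$, then $B$, and then the $\tau$-lineage of $a$. The resulting switching still has $cy|o$. The first of $a$, $c$, $y$, $o$ to join $b$ do so at the lowest vertex $g$ of $B$ that lies on the lineage of $c$, $y$, or $o$. By~(\ref{barrier}), $g$ exists, and by~(\ref{late}), it is not on the lineage of $o$. By assumption, $g$ is on just one of the lineages of $c$ and $y$. If it is on that of $y$, then (R3) fails. If it is on that of $c$, then we have $bc|y$, and (R2) fails.
\end{proof}

\begin{sublemma}
The highest vertex $z_0$ that is not on $B$ and lies on every $B$-path from $c$ satisfies {\rm (\ref{subgoal})}.
\label{zzero}
\end{sublemma}

\begin{proof}
By~(\ref{barrier}), $z_0$ dominates $c$. If $o\in C_{z_0}$, follow a path from $o$ up to $z_0$ and continue along a $B$-path from $c$. The first vertex of $B$ that we reach contradicts~(\ref{late}). So $o\notin C_{z_0}$.

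Suppose that $\sigma$ has $cy|o$ and $y\notin\sigma(z_0)$. Let $P_y$ be the $B$-path at the start of the lineage of $y$. By~(\ref{early}), the lineage of $c$ joins $P_y$ at a vertex strictly between $z_0$ and $B$. We claim that no vertex other than $z_0$ lies on all $B$-paths from $z_0$. Such a vertex cannot be off $B$, by the choice of $z_0$. If it is on $B$, then it is the top of all these paths, and the vertex just below it on them must be $z_0$. This leaves no room for the vertex at which $c$ joins $P_y$, and proves the claim. By Menger's theorem, there are $B$-paths $L$ and $L'$ from $z_0$ that share only $z_0$.

Let $g$ be the first vertex of $P_y$ on $L\cup L'\cup B$. As $g\neq z_0$, we may assume that $g$ is not on $L'$. Let $y$ follow $P_y$ to $g$ and then, if $g$ is not on $B$, continue along $L$. Let $c$ follow its $\sigma$-lineage to $z_0$ and continue along $L'$. These are disjoint $B$-paths. Impose them on $\tau$.

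Consider the $\tau$-lineage of $o$ as far as $d$. By~(\ref{barrier}), it avoids every $B$-path from $c$, and hence it avoids $L$ and the new path of $c$. It also avoids $P_y$, for otherwise $o$ would have a $B$-path with the same end as a $B$-path from $c$, contradicting~(\ref{late}). So this part of the lineage of $o$ is unchanged. The new switching therefore has $cy|o$, although the lineages of $c$ and $y$ meet only on $B$. This contradicts~(\ref{early}).
\end{proof}

In all cases, we now have a vertex $z_0$ satisfying~(\ref{subgoal}). Some tree in $T(\cN)$ has $cy|o$, so $y\in C_{z_0}$. We show that $z_1=d_{z_0}(c,y)$ satisfies~(\ref{goal}). Certainly, $z_1$ dominates $c$ and $o\notin C_{z_1}$. By Lemma~\ref{menger}, each $\ell\in C_{z_1}$ lies in $\sigma(z_1)$ for some $\sigma$ under which the lineages of $c$ and $y$ meet at $z_1$. Such a switching has $cy|o$, so $\ell\in C_w$ by (R2). Hence $C_{z_1}\subseteq C_w$. Furthermore, if $\sigma$ has $cy|o$, then $y\in\sigma(z_1)$, and so $W_\sigma\subseteq\sigma(z_1)$ by (R2).

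It remains to consider a switching $\sigma$ that has $oy|c$, in which case $W_\sigma\subseteq C_{w_1}$. Suppose that $W_\sigma\not\subseteq\sigma(z_1)$. Let $u$ be the first vertex above $z_1$ at which other leaves join the lineage of $c$, and let $Y$ be the set of these leaves. Then $\sigma(u)=\sigma(z_1)\cup Y\subseteq W_\sigma$. Let $S$ be the union of the lineages of $Y$ strictly below $u$, and let $P$ be a path from $y$ up to $z_1$. Since $o\notin C_{z_1}$, the lineage of $o$ avoids $P$.

If $P$ intersects $S$, impose the part of $P$ up to its first vertex in $S$. This part avoids the lineage of $c$, as otherwise $c$ would have a path to $\rho$ avoiding $z_1$. The lineages of $c$ and $y$ now meet at $u$, and $u$ is not on the lineage of $o$. So we have $cy|o$, but the lineage of $y$ avoids $z_1$; a contradiction.

If $P$ avoids $S$, impose the part of $P$ up to its first vertex on the lineage of $c$. In the new tree, $Y$ is the sibling of a cluster that contains $c$ and $y$. Since $Y\subseteq C_{w_1}$ and $y\notin C_{w_1}$, this contradicts Lemma~\ref{normal}(i) applied to $w_1$. Thus~(\ref{goal}) holds, and the proposition is proved.
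\end{proof}

The next lemma, which concerns $\cN$ alone, is what keeps the number of instances bounded.

\begin{lemma}
Let $a$ and $c$ be distinct leaves of a normal network $\cN$. Suppose that, for each $\cT\in T(\cN)$, some tree in $T(\cN)$ is obtained from $\cT$ by removing one of $a$ and $c$ and reattaching it to form a cherry with the other. Then $\{a,c\}$ is a cherry or a reticulated cherry of $\cN$.
\label{closure}
\end{lemma}

\begin{proof}
Choose a switching $s$ for which $\{a,c\}$ is a cherry of $\cT_s$, and let $t$ be the vertex at which the lineages of $a$ and $c$ meet. Consider the two selected paths from $t$ to $a$ and $c$. Each tree vertex $u\neq t$ on these paths has an outgoing arc that is not selected, because $s(t)=\{a,c\}$ and $s(v)\neq\emptyset$ for all $v$. So the child of $u$ off the path is a reticulation, and its child on the path is not. It follows that any reticulation on the two paths is a child of $t$, and there is at most one. Hence the lemma holds unless such a vertex $u$ exists.

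Suppose that it does, say on the path to $c$, and let $r$ be its reticulation child. Then $c$ is a tree-path leaf of $u$. Also $a\notin C_u$, for otherwise, by~(\ref{ancestor}), the first arc of the path from $t$ to $a$ is a shortcut. Change $s$ to select $(u,r)$. In the new tree, $\{c\}$ has sibling $s(r)$, and $\{c\}\cup s(r)$ has sibling $\{a\}$. Moving either of $a$ and $c$ next to the other gives one and the same tree $\cT'$, in which $\{a,c\}$ is a cluster with sibling $s(r)$. By hypothesis, $\cT'\in T(\cN)$.

Let $y$ be a tree-path leaf of $r$, and let $o$ be a tree-path leaf of the parent of $r$ other than $u$. Then $y\in s(r)$ and $o\notin C_u$. If $o=a$, then $\cT'$ has $co|y$. If $o\neq a$, then $\cT'$ has $cy|o$, and its smallest cluster containing $c$ and $y$ contains $a$, which is not in $C_u$. Both outcomes contradict Lemma~\ref{normal}(ii).
\end{proof}

For the rest of the section, $(a,b,c)$ is a double-reticulated cherry of $\cN$. Let $R$ be the set of vertices $v\neq\rho$ of $G$ with $C_v\subseteq\{a,b,c\}$. Every child of a vertex in $R$ is in $R$. A {\em pocket} is a set $D$ with $\{a,b,c\}\subseteq D\subseteq R$ that is entered by as few arcs as possible. The arcs entering $D$ are its {\em gates}.

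Let $D$ be a pocket with $k$ gates. By Menger's theorem, there are $k$ arc-disjoint paths that start outside $R$ and end in $\{a,b,c\}$. Each contains exactly one gate. They are vertex-disjoint within $R$, because no vertex is incident with four arcs. We call them {\em access paths}. Let $U$ be the subgraph of $G-D$ induced by the vertices that are reachable from $\rho$ in $G-D$. It contains all vertices outside $R$ and, by the existence of access paths, the tails of all gates.

Under a switching, the {\em gate of} a leaf in $\{a,b,c\}$ is the highest gate on its lineage. The {\em state} of the switching is the ordered pair formed by the gates of $a$ and $c$. It is {\em merged} if these are equal, and {\em split} otherwise. Let $\Sigma_a$ be the set of states of the switchings that have $ab|c$, and let $\Sigma_c$ be the set of states of those that have $bc|a$.

For a state $\alpha$ and a switching $\upsilon$ of $U$, we define a tree $\cT(\alpha,\upsilon)$ on $X-\{b\}$. If $\alpha$ is split, attach $a$ and $c$ to the tails of their gates. If $\alpha$ is merged, attach the cherry $\{a,c\}$ to the tail of their common gate. Then take the tree yielded by $\upsilon$.

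\begin{lemma}
Suppose that $D$ has at most two gates and no switching of $G$ has $ac|b$. Then
$$T(G)=\{\cT(\alpha,\upsilon)^x : x\in\{a,c\},\ \alpha\in\Sigma_x,\ \upsilon\mbox{ a switching of }U\}.$$
\label{factor}
\end{lemma}

\begin{proof}
Let $\sigma$ be a switching of $G$. If $e$ is the gate of some leaf, then the leaves whose lineages contain $e$ are exactly those whose gate is $e$. Two of $a$, $b$, $c$ share a gate. Since $\sigma$ does not have $ac|b$, the leaf $b$ shares its gate with $a$ or $c$, and with both if the state is merged. So $b$ forms a cherry with $a$ if $\sigma$ has $ab|c$, and with $c$ if $\sigma$ has $bc|a$. The lineages of $a$, $b$, $c$ above their gates lie in $U$, as do the lineages of all other leaves. Hence $\cT_\sigma$ has the stated form.

Conversely, let $\sigma$ witness that $\alpha\in\Sigma_x$, and let $\upsilon$ be a switching of $U$. Let $S$ be the union of the $\sigma$-lineages of $a$, $b$, $c$ below their gates. It is enough to show that $S$ avoids the paths of $\upsilon$ from $\rho$ to the other leaves and to the tails of the gates in $\alpha$, since we can then impose all of these at once. As $S$ lies in $R$, it avoids the paths to the other leaves. If $\alpha$ is merged, then $S$ lies below a single gate, and so avoids the path to its tail. If $\alpha$ is split, then no lineage contains both gates, so $S$ lies in $D$ and avoids $U$ altogether.
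\end{proof}

\begin{proposition}
If $T(G)=T(\cN)$, then every pocket $D$ has the following properties.
\begin{enumerate}[{\rm (P1)}]
\item $D$ has at most two gates, and no switching of $G$ has $ac|b$.
\item If $D$ has one gate, then $\Sigma_a$ and $\Sigma_c$ are non-empty.
\item If $D$ has two gates, then $\Sigma_a\cup\Sigma_c$ contains exactly one split state, and this state lies in $\Sigma_a\cap\Sigma_c$. If $\Sigma_a\cup\Sigma_c$ also contains a merged state, then $\{a,c\}$ is a reticulated cherry of $\cN\backslash b$.
\end{enumerate}
\label{necessary}
\end{proposition}

\begin{proof}
By~(\ref{product}), the sibling of $\{b\}$ is always $\{a\}$ or $\{c\}$, and both occur. This gives (P2) and the second part of (P1).

Suppose that there are three gates, and impose three access paths. The lineage of $b$ is first joined by that of some $x\in\{a,c\}$, at a vertex $u$ outside $R$. Choose $\ell\in C_u-\{a,b,c\}$. Impose a path from $\ell$ towards $u$, stopping when it first reaches the lineage of $b$ or $x$. Now the sibling of $\{b\}$ contains $\ell$; a contradiction. So (P1) holds.

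Suppose that there are two gates, and impose two access paths. Two of $a$, $b$, $c$ now have different gates, so the state is split, and the lineages of $a$ and $c$ meet outside $R$. By Lemma~\ref{menger}(ii), some tree in $T(G)$ has a leaf outside $\{a,b,c\}$ in its smallest cluster containing $a$ and $c$. Hence some $\cT\in T(\cN\backslash b)$ does not have $\{a,c\}$ as a cherry. Both $\cT^a$ and $\cT^c$ are in $T(G)$ so, by Lemma~\ref{factor}, each of $\Sigma_a$ and $\Sigma_c$ contains a split state.

By Lemma~\ref{factor} again, $T(\cN\backslash b)$ consists of the trees $\cT(\alpha,\upsilon)$ with $\alpha\in\Sigma_a\cup\Sigma_c$. Suppose that this set contains a merged state $\beta$. For every state $\alpha$, the tree $\cT(\beta,\upsilon)$ is obtained from $\cT(\alpha,\upsilon)$ by moving one of $a$ and $c$ next to the other, unless $\{a,c\}$ is already a cherry. So Lemma~\ref{closure} applies to $\cN\backslash b$. By the previous paragraph, $\{a,c\}$ is not a cherry of $\cN\backslash b$, so it is a reticulated cherry.

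Lastly, suppose that both split states occur. Then the head of either gate has paths to both $a$ and $c$, and so a merged state occurs. Thus $\{a,c\}$ is a reticulated cherry of $\cN\backslash b$, say with reticulation leaf $a$. The parent of $a$ has a parent that is not the parent of $c$; let $o$ be a tree-path leaf of that vertex. Some tree $\cT(\alpha,\upsilon)$ has $ao|c$, and here $\alpha$ is split. Replacing $\alpha$ with the other split state interchanges $a$ and $c$, and gives a tree in $T(\cN\backslash b)$ that has $co|a$. This contradicts Lemma~\ref{normal}(ii), and so (P3) holds.
\end{proof}

\section{Recursion Lemmas}
\label{recur}

We now give the three reductions used by the algorithm. As before, $\cN$ is a normal network and $G$ is a loose network on $X$.

\begin{lemma}
Let $\{a,b\}$ be a cherry of $\cN$. Then $T(G)=T(\cN)$ if and only if $C_{d(a,b)}=\{a,b\}$ in $G$ and $T(G\backslash b)=T(\cN\backslash b)$.
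\label{recur1}
\end{lemma}

\begin{proof}
By Lemma~\ref{menger}, $C_{d(a,b)}=\{a,b\}$ if and only if $\{a,b\}$ is a cherry of every tree in $T(G)$. Trees with this cherry are determined by what remains when $b$ is deleted.
\end{proof}

Let $(u,v)$ be the only arc into a vertex $v$ that dominates a leaf and satisfies $C_v\neq X$. To {\em cut} a loose network at $v$, replace $(u,v)$ with an arc from $u$ to a new leaf $c^\circ$, subdivide the arc leaving $\rho$, and add an arc from the subdividing vertex to $v$. The result is a loose network.

In the notation of Proposition~\ref{cutvertex}, let $\cN^\circ$ be $\cN$ cut at $w$, and let $G^\circ$ be $G$ cut at $z$. The vertex $z$ is defined whether or not $T(G)=T(\cN)$, since $c$ itself meets the three requirements. The cut creates no new path between old vertices, and both children of the subdividing vertex are tree vertices, so $\cN^\circ$ is normal. It has the double-reticulated cherry $(a,b,c^\circ)$.

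\begin{lemma}
$T(G)=T(\cN)$ if and only if $T(G^\circ)=T(\cN^\circ)$.
\label{recur2}
\end{lemma}

\begin{proof}
The switchings of $G$ and $G^\circ$ correspond to each other. A tree in $T(G^\circ)$ has two subtrees at its root, and we recover the corresponding tree in $T(G)$ by substituting the subtree without $c^\circ$ for $c^\circ$. The same rule takes $T(\cN^\circ)$ onto $T(\cN)$. Thus $T(G^\circ)=T(\cN^\circ)$ implies $T(G)=T(\cN)$.

Conversely, suppose that $T(G)=T(\cN)$. The tree that $\sigma$ yields in $G^\circ$ is determined by $\cT_\sigma$ and its cluster $\sigma(z)$. In the same way, the tree that $s$ yields in $\cN^\circ$ is determined by $\cT_s$ and $s(w)$. By Proposition~\ref{cutvertex}, these two trees agree whenever $\cT_\sigma=\cT_s$.
\end{proof}

Now let $(a,b,c)$ be a double-reticulated cherry of $\cN$, and let $D$ be a pocket of $G$ satisfying (P1)--(P3). We define loose networks $G_a$ and $G_c$ on $X-\{b\}$. If $D$ has one gate, both are obtained from $U$ by attaching the cherry $\{a,c\}$ to the tail of the gate.

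If $D$ has two gates, let $e_1$ and $e_2$ be the gates of $c$ and $a$, respectively, in the unique split state, and let $t_1$ and $t_2$ be their tails. Add to $U$ four new vertices and the two downward paths
$$t_1,\ f_1,\ g_1,\ c \qquad\mbox{and}\qquad t_2,\ g_2,\ f_2,\ a.$$
We call the four new vertices a {\em fork} on $\{a,c\}$, and we call $(f_1,g_2)$ and $(f_2,g_1)$ its {\em optional arcs}. For $x\in\{a,c\}$, the network $G_x$ is obtained by adding $(f_1,g_2)$ if $(e_1,e_1)\in\Sigma_x$, and adding $(f_2,g_1)$ if $(e_2,e_2)\in\Sigma_x$.

\begin{lemma}
If $D$ satisfies {\rm (P1)--(P3)}, then $T(G)=T(\cN)$ if and only if $T(G_a)=T(G_c)=T(\cN\backslash b)$.
\label{recur3}
\end{lemma}

\begin{proof}
Consider a switching of $G_x$ when there are two gates. If it selects $(f_1,g_2)$, then $a$ and $c$ form a cherry below $t_1$. If it selects $(f_2,g_1)$ but not $(f_1,g_2)$, they form a cherry below $t_2$. If it selects neither, it realises the split state. Hence $T(G_x)$ is the set of all trees $\cT(\alpha,\upsilon)$ with $\alpha\in\Sigma_x$. By (P2), this is also true when there is one gate. So, by Lemma~\ref{factor},
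$$T(G)=\{\cT^a:\cT\in T(G_a)\}\cup\{\cT^c:\cT\in T(G_c)\}.$$
A tree $\cT^x$ determines both $\cT$ and $x$, and the lemma follows on comparing with~(\ref{product}).
\end{proof}

\section{The Algorithm}
\label{algorithm}

The algorithm maintains a normal network, which we continue to call $\cN$, a family $\cF$ of loose networks with the same leaves as $\cN$, and possibly an {\em active pair} of leaves.

\noindent {\sc CompareWithNormal} \\
\noindent {\bf Input:} A normal network $\cN$ and a phylogenetic network $\cN'$ on $X$. \\
\noindent {\bf Output:} {\em Yes} if $T(\cN)=T(\cN')$, and {\em No} otherwise.

\begin{enumerate}[1.]
\item Set $\cF=\{\cN'\}$, with no active pair.

\item \label{choose} If $\cN$ has one leaf, return {\em Yes}. Otherwise, let $\{a,b\}$ be the active pair if there is one, and any cherry or reticulated cherry of $\cN$ if there is not.

\item \label{cherrystep} If $\{a,b\}$ is a cherry of $\cN$, let $G$ be the only member of $\cF$.
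\begin{enumerate}[(a)]
\item If $C_{d(a,b)}\neq\{a,b\}$ in $G$, return {\em No}.
\item Otherwise, replace $\cN$ with $\cN\backslash b$ and $G$ with $G\backslash b$, and go to Step~\ref{choose}.
\end{enumerate}

\item \label{cutstep} Name the two leaves so that $b$ is the reticulation leaf, and define $w$ as in Section~\ref{structure}. If $w$ is not a leaf, choose a tree-path leaf of $w$, and replace $\cN$ with $\cN^\circ$ and each $G\in\cF$ with $G^\circ$. Let $(a,b,c)$ denote the double-reticulated cherry of $\cN$ that now extends $\{a,b\}$.

\item \label{pocketstep} Find a set $D$ that is a pocket of every member of $\cF$ and, if $\{a,b\}$ is active, contains the fork on $\{a,b\}$.
\begin{enumerate}[(a)]
\item If one of (P1)--(P3) fails for some member of $\cF$, return {\em No}.
\item Otherwise, replace $\cN$ with $\cN\backslash b$ and $\cF$ with $\{G_a,G_c : G\in\cF\}$.
\item If some member of $\cF$ has an optional arc, make $\{a,c\}$ the active pair. If not, there is no active pair. Go to Step~\ref{choose}.
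\end{enumerate}
\end{enumerate}

Theorem~\ref{main} is a consequence of the following result.

\begin{theorem}
{\sc CompareWithNormal} is correct, and it can be implemented to run in time $O(m^3)$, where $m$ is the number of arcs of $\cN'$.
\label{correct}
\end{theorem}

\begin{proof}
We first show that the steps can be carried out.

\begin{sublemma}
At Step~\ref{choose}, either there is no active pair and $|\cF|=1$, or the active pair is a reticulated cherry of $\cN$ and the members of $\cF$ are obtained from a single network $G_0$ by adding optional arcs to a fork on this pair. In particular, $|\cF|\le 4$. Moreover, the set $D$ in Step~\ref{pocketstep} exists.
\label{invariant}
\end{sublemma}

\begin{proof}
The first statement holds initially and is preserved by Step~\ref{cherrystep}. Consider an iteration in which $\{a,b\}$ is active. The only leaves below the fork are $a$ and $b$, and neither is in $C_w$. So the paths from $\rho$ to a leaf of $C_w$ avoid the fork, and the condition $C_z\subseteq C_w$ does not depend on the optional arcs. Therefore Step~\ref{cutstep} cuts $G_0$ and all members of $\cF$ at the same vertex.

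In Step~\ref{pocketstep}, the set $R$ is the same for all these networks, and it contains the set $F$ consisting of $a$, $b$, $c$, and the fork. Choose $D$ with $F\subseteq D\subseteq R$ so that the number $k$ of arcs entering $D$ is as small as possible. The optional arcs lie inside $D$, so the entering arcs and the graph $U$ are the same for all members. Three arcs enter $F$, and in $G_0$ they extend to disjoint paths ending at $a$, $b$, and $c$. By Menger's theorem, $G_0$ therefore has $k$ arc-disjoint paths from outside $R$ to $\{a,b,c\}$. These paths lie in every member of $\cF$, so $D$ is a pocket of every member.

If there is no active pair, take $G_0$ to be the only member of $\cF$, and $D$ to be any pocket.

Now suppose that (P1)--(P3) hold for all members. If $k=1$, the new networks all coincide. If $k=2$, imposing two access paths on a switching of $G_0$ gives a split state that is common to all members. So the new networks have the same graph $U$ and the same fork, and differ only in their optional arcs. If none has an optional arc, they coincide. Otherwise, $\{a,c\}$ is a reticulated cherry of the new normal network by (P3).
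\end{proof}

By Lemmas~\ref{recur1}, \ref{recur2}, and~\ref{recur3}, at each visit to Step~\ref{choose} the input networks have the same display set if and only if $T(G)=T(\cN)$ for all $G\in\cF$. This holds trivially when one leaf remains. By Lemma~\ref{recur1} and Proposition~\ref{necessary}, it fails whenever the algorithm returns {\em No}. Lemma~\ref{cherries} ensures that Step~\ref{choose} finds a pair. So the output is correct.

We turn to the running time. Let $n=|X|$, so that $n\le m$ if $n\ge 2$. A tree-child network on $X$ has fewer than $n$ reticulations~\cite{car09}. An iteration ending in Step~\ref{cherrystep} removes a leaf from $\cN$. An iteration ending in Step~\ref{pocketstep} removes a reticulation and does not increase the number of leaves. So there are $O(n)$ iterations. Each adds a bounded number of vertices, and so all networks have size $O(m)$.

Consider a topological ordering of the ancestors of a leaf. An ancestor dominates the leaf exactly when no arc between two ancestors jumps over it in this ordering, so the dominating vertices can be found in time $O(m)$. The vertices $v$ for which $C_v$ is contained in a given set are found by one upward search from the leaves outside that set. Finding $D$ takes at most three augmenting paths. Hence an iteration takes time $O(m)$, apart from the task in the next statement.

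\begin{sublemma}
If $D$ has at most two gates, then in time $O(|D|^3+m)$ we can decide whether some switching of $G$ has $ac|b$, and compute $\Sigma_a$ and $\Sigma_c$.
\label{pebbles}
\end{sublemma}

\begin{proof}
A lineage can leave $D$ only through a gate. Every vertex of $D$ is reachable from the head of a gate so, by acyclicity, at most one gate $e$ has a tail that is reachable from $D$. Let $D^+$ be the subgraph induced by $D$, together with the following arcs if $e$ exists. For each $u\in D$ that has a path ending with $e$ whose interior lies outside $D$, add an arc from $u$ to the head of $e$. We can construct $D^+$ in time $O(m)$.

Under any switching, all lineages that leave $D$ and return to it do so along the same detour, which begins with $e$. A lineage leaving through the other gate cannot reach this detour. So the possible lineages of $a$, $b$, $c$, as far as their gates, correspond exactly to the possible lineages in $D^+$ that end by leaving through a gate. Two of the three share a gate, so the first meeting among them is seen in $D^+$.

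We enumerate the outcomes with the pebbling method of Fortune, Hopcroft, and Wyllie~\cite{for80}, which was applied to rooted triples in networks by Byrka et al.~\cite{byr10}. Fix a topological ordering of $D^+$, and put pebbles on $a$, $b$, and $c$. In each move, the pebbles on the lowest occupied vertex move together up one arc, or leave through a gate. We record which two pebbles meet first, and the gates by which the pebbles leave. No vertex is vacated twice, so the plays correspond to the choices of the three lineages. There are $O(|D|^3)$ positions. Each allows a bounded number of moves, except for $O(|D|^2)$ positions with a pebble on the head of $e$, which allow $O(|D|)$ moves. A search of the positions gives the required information.
\end{proof}

The non-leaf vertices of $D$ are discarded in Step~\ref{pocketstep}, and only $O(n)$ vertices are ever added. So the sizes of the pockets sum to $O(m)$. As $|\cF|\le 4$, the total time is $O(m^3+nm)=O(m^3)$.
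\end{proof}

\section{Recognition and Small Subtrees}
\label{last}

A {\em caterpillar} is a phylogenetic tree with exactly one cherry. We use the following theorem of Linz and Semple~\cite{lin20}.

\begin{theorem}
Up to isomorphism, a normal network is determined among normal networks by the caterpillars on three and four leaves that it displays, and it can be reconstructed from them in polynomial time.
\label{caterpillars}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{recognise}]
We may assume that $|X|\ge 3$. For each set of three or four leaves, the pebbling method in~(\ref{pebbles}), applied to the whole of $\cN'$ and recording all meetings, finds the trees displayed on that set in polynomial time. Give the caterpillars among them to the algorithm of Theorem~\ref{caterpillars}, and stop it if it exceeds its time bound. If it outputs a normal network $\cN$ on $X$, use Theorem~\ref{main} to test whether $T(\cN)=T(\cN')$. Otherwise, answer {\em No}.

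The trees displayed on a subset of $X$ are the restrictions of the trees in the display set. So if some normal network has display set $T(\cN')$, then it is unique and this procedure finds it. If it has $k$ reticulations, then, by Lemma~\ref{normal}(ii), its $2^k$ switchings yield distinct trees. A network with fewer reticulations has too few switchings to display them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlocal}]
Let $X=\{x_0,x_1,\ldots,x_{k+1}\}$, where $k\ge 1$. Consider the words
$$x_1 * x_2 * \cdots * x_{k+1}\,{*} \qquad\mbox{and}\qquad x_1x_2 * x_2x_3 * \cdots * x_kx_{k+1}\,{*}\,.$$
We build a network from each word as follows. Take an upward path $P$ that starts at $x_1$ and has one further vertex for each later symbol. Take a second upward path that starts at $x_0$ and has one further vertex for each star; its top is the root. For each $i$, make the $i$-th of these further vertices a parent of the vertex of $P$ that represents the $i$-th star. For $j\ge 2$, if $x_j$ occurs once, make $x_j$ a child of its vertex on $P$. If it occurs twice, make $x_j$ the child of a new reticulation whose parents are its two vertices on $P$. Finally, suppress the top vertex of $P$.

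Let $\cN$ and $\cN'$ be the networks built from the first and second word, respectively. Then $\cN$ is tree-child and, for each of its reticulations, neither parent is an ancestor of the other. So $\cN$ is normal.

For $I\subseteq\{1,\ldots,k\}$, define a tree $\cT_I$ as follows. Break the sequence $x_1,\ldots,x_{k+1}$ between $x_j$ and $x_{j+1}$ for each $j\in I$. Form a tree on each block by joining its leaves one at a time from left to right, and then join these trees to $x_0$ one at a time from left to right. Distinct sets $I$ give distinct trees.

A switching of either network chooses one occurrence of each letter, and a set of stars, including the last, at which lineages leave $P$. The chosen letters appear in the order $x_1,\ldots,x_{k+1}$. So the switching yields $\cT_I$, where $j\in I$ exactly when a chosen star lies between $x_j$ and $x_{j+1}$. Thus $\cN$ displays all $2^k$ trees $\cT_I$.

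Let $K=\{1,\ldots,k\}$. The second word has only $k-1$ stars before the last, so $\cN'$ does not display $\cT_K$. Now let $I\neq K$, and take $i\in K-I$. Choose the last occurrence of $x_j$ for $j\le i$, and the first occurrence for $j>i$. Then exactly one star lies between $x_j$ and $x_{j+1}$ for each $j\neq i$, and so $\cN'$ displays $\cT_I$. Hence $T(\cN')=T(\cN)-\{\cT_K\}$.

It remains to check that $\cN'$ displays $\cT_K$ with any one leaf deleted. For $j\ge 1$, deleting $x_j$ from $\cT_K$ gives the same tree as deleting it from $\cT_{K-\{i\}}$, where $i=\min\{j,k\}$. Deleting $x_0$ from $\cT_K$ gives the same tree as deleting it from $\cT_\emptyset$. Therefore the two networks display the same trees on every proper subset of $X$.
\end{proof}

\end{document}
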